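\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Polynomial modules]
{Polynomial modules over orthogonal Gelfand-Zeitlin algebras and quantized Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every quantized Coulomb branch $U$, in particular every central quotient of an orthogonal Gelfand-Zeitlin algebra, acts on its Gelfand-Zeitlin subalgebra $\Gamma$. We prove that this module has finite length and that its submodules are governed by geometric invariant theory. For an arbitrary group, representation and mass, we find the zero sets of all submodules and identify the largest quotient of each dimension, locally, with a Chow ring. This gives necessary and sufficient conditions for simplicity and for the existence of a finite dimensional quotient. We also classify all $U$-modules which are free of rank one over $\Gamma$ and decide when two canonical Gelfand-Zeitlin modules are isomorphic. As a special case, we answer questions of Early, Mazorchuk and Vishnyakova.
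\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The ground field throughout is $\C$. The formulae of Gelfand and Zeitlin \cite{GZ} express the generators of $U(\mathfrak{gl}_n)$ as difference operators in the entries of a triangular array. For an array with rows of arbitrary lengths, they define the {\em orthogonal Gelfand-Zeitlin} (OGZ) algebras of \cite{Ma}. By \cite{Wee,We2}, central quotients of OGZ algebras belong to a much larger family, the {\em quantized Coulomb branches} of \cite{BFN1}. Such an algebra $U$ depends on a connected reductive group $G$, a $G$-module $N$ and a semisimple endomorphism $\mu$ of this module. Truncated shifted Yangians, hypertoric enveloping algebras and spherical trigonometric Cherednik algebras are further examples. Each $U$ contains the {\em Gelfand-Zeitlin subalgebra} $\Gamma=\C[\ft]^W$, where $\ft$ is the Lie algebra of a maximal torus $T\subset G$ and $W$ is the Weyl group.

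Modules on which $\Gamma$ acts locally finitely have a long history, see \cite{DFO}. For OGZ algebras, the simple ones were classified in \cite{KTWWY,We2}. One of the tools of this theory is the action of $U$ on $\Gamma$ itself, see \cite{EMV,Ha,We2}. We call $\Gamma$ the {\em polynomial module}. As it is free over $\Gamma$, the classification just mentioned does not apply to it. In \cite[Subsection~3.2]{EMV} it is asked for which central characters the polynomial module over an OGZ algebra is simple or has finite length, and in which other ways the regular action of $\Gamma$ can be extended to the whole algebra. In \cite[Subsection~3.4]{EMV}, a {\em canonical} simple module is attached to each character of $\Gamma$, and it is left open when two such modules are isomorphic.

As far as we know, these problems had been solved only in special cases. For $\mathfrak{sl}_2$, all actions on $\Gamma$ were found in \cite{Ni}. For $\mathfrak{gl}_n$, the polynomial module is a Whittaker module, cf.\ \cite{GKL}, so it is simple by \cite{Ko}. An algorithm which compares canonical $\mathfrak{gl}_n$-modules is given in \cite{SW}. The richest known case is that of Cherednik algebras. There, reducibility of the polynomial module was determined in \cite{DJO,Ch}, existence of finite dimensional quotients in \cite{VV}, and the support of the simple quotient in \cite{Et}. In type $A$, submodules arise from the wheel conditions of \cite{FJMM}.

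We solve the problems from \cite{EMV} for every triple $(G,N,\mu)$. For $t\in\ft$, let $V_t\subset N$ be the sum of the eigenspaces of $t+\mu$ with eigenvalues in $\Z_{\geq0}$, and let $G_t$ be the connected centralizer of $\exp(2\pi it)$ in $G$. The {\em rank} of $v\in V_t$ is the rank of the stabilizer of a point of the closed orbit in $\overline{G_tv}$. Our main result is Theorem~\ref{main}. It says that, for each $d$, the polynomial module has a largest quotient of Krull dimension at most $d$, and that near $t$ this quotient is given by the equivariant Chow ring of the set of vectors of rank at most $d$ in $V_t$. In particular:
\begin{itemize}
\item $\Gamma$ is simple if and only if $\overline{G_tv}$ contains a $T$-fixed vector, for all $t\in\ft$ and all $v\in V_t$;
\item $\Gamma$ has a non-zero finite dimensional quotient if and only if some $V_t$ contains a $G_t$-stable vector.
\end{itemize}
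If $N^T=0$, the first condition says that all $V_t$ lie in the null cone of $N$. For quivers it becomes a condition on oriented cycles, see Corollary~\ref{quiver}. For the adjoint representation, the two criteria give the parameter values of \cite{DJO} and \cite{VV} in a few lines.

We also show that every $U$-module which is finitely generated over $\Gamma$ has finite length (Theorem~\ref{length}), and that canonical modules are classified by the varieties $G_tV_t$ (Theorem~\ref{canonical}). Theorem~\ref{class} lists all $U$-modules which are free of rank one over $\Gamma$. The answers for OGZ algebras are collected in Corollary~\ref{ogz}. We do not compute the Jordan-H\"older multiplicities of $\Gamma$.

Several ingredients come from earlier work. The local description of $U$ by Steinberg type varieties is due to Webster \cite{We1,We2}; Proposition~\ref{local} is a form of it adapted to our purpose. Modules attached to a single vector were constructed geometrically in \cite{VV,OY,HKW}. Relations in Chow rings of stable loci are produced by the same kind of push-forward in \cite{ES,FR}. The cones of Section~\ref{s3} are in the spirit of \cite{MV}. Twisting by Gamma functions, which changes the polarization of $N\oplus N^*$, appears in \cite{BDGH,Te}; the point of Theorem~\ref{class} is to find all possible twists.

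Section~\ref{s2} collects the definitions, and Section~\ref{s3} deals with finite length. Submodules of $\Gamma$ are studied in Section~\ref{s4}, and the classification is in Section~\ref{s5}.

\section{Quantized Coulomb branches}\label{s2}

\subsection{Setup}\label{s2.1}

Let $G$, $T$, $W$, $\ft$, $N$ and $\mu$ be as above, with $\dim N<\infty$. We call $\mu$ the {\em mass}. Denote by $\Lambda\subset\ft$ the cocharacter lattice and by $h$ the number of positive roots. Set $R=\C[\ft]$, let $\Omega$ be its field of fractions, and recall that $R$ is free over $\Gamma=R^W$. The local ring of $t\in\ft$ is $R_t$, with maximal ideal $\fm_t$. Zero sets of ideals of $\Gamma$ are taken in $\ft$. The dimension of a subset of $\ft$ is that of its Zariski closure. For $\nu\in\Lambda$ and $f\in\Omega$, put $\varphi^{\nu}(f)(x)=f(x+\nu)$.

Fix a basis $(n_j)$ of $N$ such that $n_j$ has $T$-weight $\xi_j$ and $\mu$-eigenvalue $\mu_j$. Consider the affine functions $\ell_j=\xi_j+\mu_j$ on $\ft$. Thus $V_t$ is spanned by all $n_j$ with $\ell_j(t)\in\Z_{\geq0}$. For $\nu\in\Lambda$, set
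\begin{displaymath}
e_\nu=\prod_j\ \prod_{0\leq k<-\xi_j(\nu)}(\ell_j-k),\qquad r_\nu=e_\nu\varphi^\nu .
\end{displaymath}
Note that $e_\nu(t)\neq0$ if and only if $V_t\subset V_{t+\nu}$.

We write $A^H_*$ for $H$-equivariant Chow groups with complex coefficients, see \cite{EG,Br}. With these coefficients, push-forward along a proper surjective equivariant map is surjective. Indeed, in a finite dimensional approximation of the Borel construction, each subvariety of the target is the image of a subvariety of the same dimension.

\subsection{Definition}\label{s2.2}

Let $\cO=\C[[z]]$ and $\mathrm{Gr}=G(\C((z)))/G(\cO)$. Let $D$ be the product of the torus which rescales the eigenspaces of $\mu$ and the group of loop rotations, normalized so that $z$ has weight $-1$. To {\em specialize} means to evaluate the equivariant parameters of $D$ at $(\mu,1)$. After specialization, the vector $n_jz^k$ has weight $\ell_j-k$.

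Let $X\subset\mathrm{Gr}$ be a closed finite union of $G(\cO)$-orbits. Take $n$ so large that $z^nN(\cO)\subset gN(\cO)$, for all $gG(\cO)\in X$, and set
\begin{displaymath}
E=N(\cO)/z^nN(\cO),\qquad \cR_X=\{(gG(\cO),v)\in X\times E\,:\,v\in gN(\cO)\}.
\end{displaymath}
The projection $p:\cR_X\to E$ is proper. Each $f\in\Gamma$ gives an equivariant characteristic class $f^\natural$ of the tautological $G$-bundle on $\mathrm{Gr}$. Its restriction to the point $z^{-\nu}$ specializes to $\varphi^\nu(f)$. For $a\in A_*^{G\times D}(\cR_X)$, we write
\begin{equation}\label{eq1}
p_*(f^\natural\cap a)=a(f)\,[E]
\end{equation}
and specialize. This gives a linear operator $f\mapsto a(f)$ on $\Gamma$, which does not change when $X$ or $n$ is enlarged. We denote by $U=U(G,N,\mu)$ the space of all such operators. Taking for $X$ the base point, we see that $\Gamma\subset U$.

We use the known fact that $U$ is closed under composition. Namely, $U$ is the convolution algebra of \cite{BFN1}, with $\hbar=1$ and specialized flavour parameters, acting on the equivariant homology of $N(\cO)$, see \cite{We1,We2,HKW}. These papers use Borel-Moore homology, which agrees with the Chow groups because of the affine paving below. Submodules of $\Gamma$ are ideals of $\Gamma$.

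\subsection{Difference operators}\label{s2.3}

Each Iwahori orbit in $X$ is obtained by applying a product of affine root subgroups to a unique point $z^{-\nu}$. This identifies the part of $\cR_X$ above the orbit with a linear representation of $T\times D$, which we call the {\em cell} of $\nu$. The classes of the closures of the cells generate the module $A_*^{T\times D}(\cR_X)=R\otimes_\Gamma A_*^{G\times D}(\cR_X)$. Applied to $(T\times D)$-equivariant classes, formula \eqref{eq1} gives exactly the operators $\Gamma\to R$ which belong to $RU$.

\begin{lemma}\label{diff}
\begin{enumerate}[$($a$)$]
\item We have $r_\nu\in RU$, for all $\nu$. Each element of $RU$ is uniquely a finite sum $\sum_\nu b_\nu r_\nu$ with $b_\nu\in\Omega$. The denominators of the $b_\nu$ are products of functions $\alpha-k$, where $\alpha$ is a root and $k\in\Z$.
\item $U$ is a subalgebra of the $W$-invariants in the skew group ring $\Omega*\Lambda$, and $R\otimes_\Gamma U\cong RU$.
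\item For a $U$-module $M$, each $r_\nu$ induces a $\varphi^\nu$-semilinear endomorphism of the $R$-module $R\otimes_\Gamma M$. These satisfy $r_0=1$, $wr_\nu w^{-1}=r_{w\nu}$ and
\begin{equation}\label{eq2}
e_{\nu+\nu'}\,r_\nu r_{\nu'}=e_\nu\varphi^\nu(e_{\nu'})\,r_{\nu+\nu'}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of $\cR_X$ over $z^{-\nu}$ is a subspace of $E$ of class $e_\nu[E]$, so its operator is $r_\nu$. Modulo smaller cells, its class in $\cR_X$ is the class of the cell of $\nu$ times the weights of the Iwahori orbit, which have the form $\alpha-k$. Inverting this triangular system gives the expansion in (a). It is unique because distinct ring homomorphisms $\varphi^\nu:\Gamma\to\Omega$ are linearly independent over $\Omega$.

Elements of $U$ take values in $\Gamma$, so they are $W$-invariant by uniqueness. Suppose that $\sum g_iu_i=0$, where $u_i\in U$ and $(g_i)$ is a basis of $R$ over $\Gamma$. Applying all $w\in W$ and using $\det(wg_i)\neq0$, we get $u_i=0$. This proves (b).

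The right $U$-module $RU$ is stable under $W$ and under left multiplication by each $r_\nu$. As $R\otimes_\Gamma M=RU\otimes_UM$, claim (c) follows.
\end{proof}

\subsection{Quivers and OGZ algebras}\label{s2.4}

Let $Q$ be a finite quiver, possibly with loops and multiple arrows, with a distinguished vertex $\infty$. Fix positive integers $d_i$ at the vertices, with $d_\infty=1$, and a mass $\mu_e\in\C$ for each arrow $e$. Take $G=\prod_{i\neq\infty}GL_{d_i}$, and let $N$ be the space of representations of $Q$ of dimension $(d_i)$. A {\em point} over $i$ is a pair $a=(i,s)$ with $1\leq s\leq d_i$. Points index the coordinates $x_a$ on $\ft$, where $x_{(\infty,1)}=0$. The functions $\ell_j$ are the $x_b-x_a+\mu_e$, with $a$ over the source and $b$ over the target of $e$. By \cite{Wee}, see also \cite{BFN2}, in this case $U$ is generated by $\Gamma$ and the operators
\begin{equation}\label{eq3}
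\sum_{w\in W/W_\nu}w\Big(\frac{g\,e_\nu}{\prod_{\alpha(\nu)>0}\alpha}\Big)\varphi^{w\nu},\qquad \nu\text{ minuscule},\quad g\in R^{W_\nu}.
\end{equation}

Let $\lambda=(\lambda_1,\dots,\lambda_k)$, with $k\geq2$. Consider the quiver $1\to2\to\dots\to k-1$ with $d_i=\lambda_i$ and zero masses. Add $\lambda_k$ arrows from $k-1$ to $\infty$, with masses $\chi=(\chi_1,\dots,\chi_{\lambda_k})$. If $g=1$ and $\pm\nu$ is a coordinate vector, then \eqref{eq3} is, up to sign, one of the Gelfand-Zeitlin operators $E_i$, $F_i$ from \cite[Subsection~2.2]{EMV}, with $x_{(k,s)}=\chi_s$.

Treat the $\chi_s$ as variables, and let $\Gamma_\lambda$ be the algebra of polynomials which are symmetric in each of the $k$ rows. The OGZ algebra $U_\lambda$ is generated by $\Gamma_\lambda$ and all $E_i$, $F_i$. Its center consists of the symmetric polynomials in the last row, so each value of $\chi$ defines a maximal ideal $\mathbf{m}_\chi$ of the center. By \cite{Wee} and \cite[Section~5]{We2}, the algebra $U_\lambda$ and the variables $\chi_s$ generate the quantized Coulomb branch in which $\chi$ is not specialized, and $U_\lambda/\mathbf{m}_\chi U_\lambda\cong U$. Under this isomorphism, $\Gamma_\lambda/\mathbf{m}_\chi\Gamma_\lambda$ is the polynomial module.

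\section{Modules which are finitely generated over $\Gamma$}\label{s3}

\subsection{Cones}\label{s3.1}

We write $k'$ for the linear part of an affine function $k$. The lattice points of a rational cone are Zariski dense in its complex span. We will combine this fact with the following upper bound.

\begin{lemma}\label{cone}
Let $k_1,\dots,k_s$ be affine functions on $\ft$ with $k_i'(\Lambda)\subset\Z$. Set
\begin{displaymath}
\Pi=\{x\in\ft:k_i(x)\in\Z_{\geq0}\text{ for all }i\},\quad
C=\{\nu\in\Lambda_{\mathbb{R}}:k'_i(\nu)\geq0\text{ for all }i\}.
\end{displaymath}
Then $\Pi$ is covered by finitely many translates of the complex span of $C$.
\end{lemma}

\begin{proof}
The span of $C$ is the common kernel of those $k_i'$ which vanish on $C$. By Farkas' lemma, these satisfy a relation $\sum m_ik_i'=0$ in which every $m_i$ is positive. Then $\sum m_ik_i$ is constant, so each of these $k_i$ takes finitely many values on $\Pi$.
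\end{proof}

\subsection{Finite length}\label{s3.2}

\begin{theorem}\label{length}
Every $U$-module which is finitely generated over $\Gamma$ has finite length.
\end{theorem}

\begin{proof}
{\bf Step~1.} Put $p_\nu=r_\nu r_{-\nu}=e_\nu\varphi^\nu(e_{-\nu})\in R$. Then $p_\nu(x)\neq0$ if and only if $V_x=V_{x+\nu}$. For $x\in\ft$, consider the collection which consists of the $\ell_j$ with $\ell_j(x)\in\Z_{\geq0}$ and the $-1-\ell_j$ with $\ell_j(x)\in\Z_{<0}$. Let $C(x)$ be its cone, as in Lemma~\ref{cone}. We have $p_\nu(x)\neq0$, for all $\nu\in C(x)\cap\Lambda$. Only finitely many collections occur. Hence, by Lemma~\ref{cone}, all $x$ with $\dim C(x)\leq d$ lie in a finite union $F_d$ of affine subspaces of dimension at most $d$.

For $t\in\ft$, let $\mathfrak{a}_t\subset R$ be the ideal generated by all $p_\nu$ with $t+\nu\notin F_d$. Its zero set lies in $F_d$. Indeed, if $x\notin F_d$, then $\dim C(x)>d$, so there is $\nu\in C(x)\cap\Lambda$ with $t+\nu\notin F_d$.

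{\bf Step~2.} Let $M$ be a $U$-module, finitely generated over $\Gamma$, and assume that the support $S$ of $\tilde M=R\otimes_\Gamma M$ has dimension at most $d$. If $t+\nu\notin S$, choose $g\in R$ which kills $\tilde M$ and satisfies $g(t+\nu)\neq0$. Then $r_\nu gr_{-\nu}=\varphi^\nu(g)p_\nu$ kills $\tilde M$, so $p_\nu$ kills the localization $\tilde M_t$.

It follows that $t+(C(t)\cap\Lambda)\subset S$, for each $t\in S$. Therefore $S\subset F_d$. Consequently, $\mathfrak{a}_t$ kills $\tilde M_t$, for every $t$.

{\bf Step~3.} Our modules are noetherian, so it remains to show that a descending chain $M_1\supset M_2\supset\dots$ of such modules stabilizes. Suppose that all $M_1/M_n$ have support of dimension at most $d$, which is true for $d=\dim\ft$. Let $F$ be a $d$-dimensional component of $F_d$ and $t\in F$. By Step~2, the length of $R\otimes_\Gamma(M_1/M_n)$ at the generic point of $F$ is at most that of $\tilde M_1/\mathfrak{a}_t\tilde M_1$. The latter is finite by Step~1. So these lengths stabilize, for each of the finitely many $F$. After dropping finitely many terms of the chain, we may thus replace $d$ by $d-1$. When $d=-1$, the chain is constant.
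\end{proof}

\section{Submodules of the polynomial module}\label{s4}

\subsection{Local data}\label{s4.1}

The group $G_t$ has maximal torus $T$, and its roots are the $\alpha$ with $\alpha(t)\in\Z$. It acts on the span $N_t$ of all $n_j$ with $\ell_j(t)\in\Z$. Both $G_t$ and $N_t$ depend only on $t+\Lambda$. The roots with $\alpha(t)\in\Z_{\geq0}$ define a parabolic subgroup $P_t\subset G_t$ which preserves $V_t$. Hence $Y_t:=G_tV_t$ is a closed irreducible subvariety of $N_t$. Only finitely many varieties arise in this way. Set
\begin{displaymath}
\Sigma(t)=\{t'\in t+\Lambda\,:\,Y_t\subset Y_{t'}\}.
\end{displaymath}
For $t'\in t+\Lambda$, consider the variety
\begin{displaymath}
Z_{t,t'}=\{(gP_{t'},v)\in G_t/P_{t'}\times V_t\,:\,v\in gV_{t'}\}.
\end{displaymath}
The projection $q:Z_{t,t'}\to V_t$ is proper, with image $V_t\cap Y_{t'}$.

When working at $t$, we identify the $T$-equivariant Chow ring $\C[y]$ of a point with $R$ via $x=t+y$. For $f\in\Gamma$, the polynomial $f(t'+y)$ is invariant under the Weyl group of $P_{t'}$. It therefore defines an inhomogeneous equivariant class $f_{t'}$ on $G_t/P_{t'}$, which restricts to $f(wt'+y)$ at the fixed point $wP_{t'}$. For $c\in A_*^T(Z_{t,t'})$, define an operator $\theta_c:\Gamma\to R$ by
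\begin{displaymath}
q_*(f_{t'}\cap c)=\theta_c(f)\,[V_t].
\end{displaymath}
The resulting space of operators depends only on the orbit of $t'$ under the Weyl group of $G_t$. By localization, $\theta_c$ involves only those $\varphi^\nu$ for which $t+\nu$ lies in this orbit.

\subsection{The operators near a point}\label{s4.2}

\begin{proposition}\label{local}
The $R_t$-module $R_tU$ is generated by the operators $\theta_c$, where $t'\in t+\Lambda$ and $c\in A^T_*(Z_{t,t'})$.
\end{proposition}

\begin{proof}
Let $H\subset T\times D$ be the smallest subtorus whose Lie algebra contains $(t,\mu,1)$. The $H$-fixed part of $N((z))$ has the basis $n_jz^{\ell_j(t)}$, where $\ell_j(t)\in\Z$, and we identify it with $N_t$. For large $n$, we get $E^H=V_t$. Similarly, conjugation by $z^t$ embeds $G_t$ into the loop group. Its image is generated by $T$ and the $H$-fixed affine root subgroups.

The stabilizer of $z^{-\nu}\in\mathrm{Gr}$ in $G_t$ is $P_{t+\nu}$, and the $H$-fixed part of $z^{-\nu}N(\cO)$ is $V_{t+\nu}$. Thus the $H$-fixed part of the cell of $\nu$ lies in $Z_{t,t+\nu}$. Conversely, once $X$ is large, a given $Z_{t,t'}$ is paved by such fixed parts, so their closures generate $A^T_*(Z_{t,t'})$.

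Let $Z'$ be the closure of the fixed part of a cell. Modulo smaller cells, the class of $Z'$ in $\cR_X$ is the class of the cell times the weights normal to its fixed part. These weights do not vanish at $t$. Hence the operators attached by \eqref{eq1} to the classes $[Z']$ generate $R_tU$.

To compute such an operator, pull back the equivariant structure along the multiplication $T\times H\to T\times D$, and evaluate the parameters of $H$ at $(t,\mu,1)$. This amounts to specializing and substituting $x=t+y$. Since $H$ acts trivially on $Z'$ and $V_t$, their classes become the $T$-equivariant fundamental classes. The class $f^\natural$ becomes $f_{t'}$, because the two agree at the $T$-fixed points of $G_t/P_{t'}$. So the operator is $\theta_{[Z']}$ times the product of the weights of $E/V_t$. This product is a unit in $R_t$.
\end{proof}

Let $K_{t,t'}\subset R$ be the image of $A^T_*(V_t\cap Y_{t'})$ in $A_*^T(V_t)=R$. It is an ideal, homogeneous in $y$.

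\begin{lemma}\label{ideal}
Let $t'\in t+\Lambda$, $f\in\Gamma$, and let $c$ run through $A_*^T(Z_{t,t'})$.
\begin{enumerate}[$($a$)$]
\item If $f$ vanishes to order $n\geq h$ at $t'$, then $\theta_c(f)\in\fm_t^{n-h}$.
\item All $\theta_c(f)$ lie in $K_{t,t'}$. If $f(t')\neq0$, then they generate $R_tK_{t,t'}$.
\item If $t'\in\Sigma(t)$, then $K_{t,t'}=R$. Otherwise $K_{t,t'}\subset\fm_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (a) follows by counting degrees, as $\dim Z_{t,t'}\leq\dim V_t+h$. The map $Z_{t,t'}\to V_t\cap Y_{t'}$ is proper and surjective, so the image of $q_*$ is $K_{t,t'}$. On the finite dimensional graded space $A^T_*(Z_{t,t'})/(y)$, the class $f_{t'}$ acts as $f(t')$ plus a nilpotent operator. Now (b) follows from Nakayama's lemma. Finally, $K_{t,t'}$ contains a non-zero element of degree zero if and only if $V_t\cap Y_{t'}=V_t$, which proves (c).
\end{proof}

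\subsection{Zero sets of submodules}\label{s4.3}

A closed $W$-invariant subset $S\subset\ft$ will be called {\em saturated} if $\Sigma(t)\subset S$, for all $t\in S$.

\begin{theorem}\label{zero}
The zero sets of submodules of $\Gamma$ are exactly the saturated sets. If $S$ is saturated, then there is a smallest submodule $I_S$ with zero set $S$. For each $t\in\ft$, we have
\begin{displaymath}
R_t/R_tI_S\ \cong\ R_t\otimes_RA_T^*\Big(V_t\setminus\bigcup_{t'\in(t+\Lambda)\setminus S}Y_{t'}\Big).
\end{displaymath}
\end{theorem}

\begin{proof}
Let $I$ be a submodule whose zero set lies in a set $S$. By Proposition~\ref{local} and Lemma~\ref{ideal}(b), we have
\begin{equation}\label{eq4}
R_tI\supset K_t:=\sum_{t'\in(t+\Lambda)\setminus S}K_{t,t'}.
\end{equation}
Taking for $S$ the zero set of $I$ and using Lemma~\ref{ideal}(c), we see that this zero set is saturated.

Conversely, let $S$ be saturated and let $\mathfrak{s}\subset\Gamma$ be its ideal. By Theorem~\ref{length}, the submodule $I_S$ generated by $\mathfrak{s}^n$ does not depend on $n$, for $n\gg0$. Its zero set lies in $S$, and it is contained in every submodule with this property. Apply Lemma~\ref{ideal}(a) for $t'\in S$ and Lemma~\ref{ideal}(b) for $t'\notin S$. Together with Proposition~\ref{local}, this gives
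\begin{displaymath}
R_tI_S\subset R_tK_t+\fm_t^{n-h},\quad\text{for all }n\gg0.
\end{displaymath}
By Krull's intersection theorem and \eqref{eq4}, we get $R_tI_S=R_tK_t$. If $t\in S$, then $K_t\subset\fm_t$ by Lemma~\ref{ideal}(c). So the zero set of $I_S$ is $S$. The last claim is the excision sequence for Chow groups.
\end{proof}

\subsection{The rank of a vector}\label{s4.4}

For $v\in N_t$, let $\rk v$ be the rank of the stabilizer in $G_t$ of a point of the closed orbit in $\overline{G_tv}$. We use two standard facts. First, some cocharacter of $G_t$ takes $v$, in the limit, to this closed orbit, see \cite{Ke}. Second, the stabilizer of any point of $\overline{G_tv}$ is conjugate to a subgroup of the stabilizer of a point of the closed orbit, see \cite{Lu}.

\begin{lemma}\label{rank}
For $v\in V_t$, the set $\Sigma(v)=\{t'\in t+\Lambda:v\in Y_{t'}\}$ has dimension $\rk v$.
\end{lemma}

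\begin{proof}
For $u\in N_t$, let $C_u\subset\Lambda_{\mathbb{R}}$ be the cone defined by $\xi_j\geq0$, for all $n_j$ which occur in $u$. We first show that
\begin{equation}\label{eq5}
\rk v=\max_{g\in G_t}\dim C_{gv}.
\end{equation}
The limit of $gv$ under a cocharacter from the relative interior of $C_{gv}$ is fixed by the subtorus spanned by $C_{gv}$. Hence $\dim C_{gv}\leq\rk v$. Conversely, let $\nu$ take $v$ to a point $v_0$ of the closed orbit. Choose a maximal torus $T'$ of the stabilizer of $v_0$ which contains the image of $\nu$. Replacing $v$ by a conjugate, we may assume that $T'\subset T$. The weights of $v_0$ vanish on $T'$, and those of $v-v_0$ are positive on $\nu$. So the cone of this conjugate contains a neighborhood of $\nu$ in the cocharacter space of $T'$. This proves \eqref{eq5}.

If $t'\in\Sigma(v)$, then, for some $g\in G_t$, we have $\ell_j(t')\in\Z_{\geq0}$ whenever $n_j$ occurs in $gv$. Only finitely many sets of indices arise. Thus $\dim\Sigma(v)\leq\rk v$, by Lemma~\ref{cone} and \eqref{eq5}.

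Now choose $g$ with $\dim C_{gv}=\rk v$. Some closed Weyl chamber of $G_t$ meets $C_{gv}$ in a cone $C$ of the same dimension. Let $B$ be the corresponding Borel subgroup of $G_t$. The span $N'$ of all $n_j\in N_t$ with $\xi_j\geq0$ on $C$ is $B$-stable and contains $gv$. By the Bruhat decomposition, $g=bwp$, where $b\in B$, $p\in P_t$ and $w$ normalizes $T$. Then
\begin{displaymath}
pv\in V_t\cap w^{-1}N'\subset V_{t+\nu},\quad\text{for all }\nu\in w^{-1}C\cap\Lambda.
\end{displaymath}
Therefore $\dim\Sigma(v)\geq\dim C=\rk v$.
\end{proof}

\subsection{The main theorem}\label{s4.5}

Set $V_t^{\leq d}=\{v\in V_t:\rk v\leq d\}$.

\begin{theorem}\label{main}
For each $d$, there is a smallest submodule $I_d\subset\Gamma$ such that $\Gamma/I_d$ has Krull dimension at most $d$. For each $t\in\ft$, the set $V_t^{\leq d}$ is open in $V_t$ and
\begin{displaymath}
R_t/R_tI_d\ \cong\ R_t\otimes_RA_T^*\big(V_t^{\leq d}\big).
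\end{displaymath}
In particular, $I_d$ vanishes at $t$ if and only if $V_t$ contains a vector of rank at most $d$.
\end{theorem}

\begin{proof}
The submodules $I$ with $\dim\Gamma/I\leq d$ are closed under finite intersections. So $I_d$ exists by Theorem~\ref{length}. Let $S$ be its zero set. Then $I_d=I_S$. We claim that
\begin{equation}\label{eq6}
S=\{t\in\ft:\dim\Sigma(t)\leq d\}.
\end{equation}
The inclusion $\subset$ holds because $S$ is saturated. Conversely, let $\dim\Sigma(t)\leq d$, and let $\mathfrak{s}\subset\Gamma$ be the ideal of functions vanishing on $\Sigma(t)$. Consider the submodule
\begin{displaymath}
I=\{f\in\Gamma:u(f)(t)=0\text{ for all }u\in U\}.
\end{displaymath}
If $f\in\mathfrak{s}^{h+1}$, then all $\theta_c(f)$ vanish at $t$. This follows from Lemma~\ref{ideal}(a) for $t'\in\Sigma(t)$, and from Lemma~\ref{ideal}(b),(c) for the other $t'$. Hence $\mathfrak{s}^{h+1}\subset I$, by Proposition~\ref{local}. So $\dim\Gamma/I\leq d$ and $I_d\subset I$. As $I$ vanishes at $t$, we get $t\in S$.

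By Theorem~\ref{zero}, it remains to check that $v\in V_t$ has rank greater than $d$ if and only if $v\in Y_{t'}$, for some $t'\in(t+\Lambda)\setminus S$. If $\rk v>d$, then $\Sigma(v)\not\subset S$ by Lemma~\ref{rank}, which provides such a $t'$. Conversely, given $t'$, we have $\Sigma(v)\supset\Sigma(t')$. Then $\rk v>d$, by \eqref{eq6} and Lemma~\ref{rank}.
\end{proof}

For example, take $GL_n$ acting on $m$ copies of its adjoint representation, with $\mu=0$. Then $V_0^{\leq1}$ is the set of simple $n$-dimensional representations of the $m$-loop quiver. Its Chow groups compute the Donaldson-Thomas invariants of this quiver, see \cite{FR}.

\subsection{Simplicity and finite dimensional quotients}\label{s4.6}

We need the following observation.
\begin{equation}\label{eq7}
\text{If $v\in N_t$ and $G_tv$ is closed, then $Gv$ is closed.}
\end{equation}
Choose a Hermitian form on $N$, invariant under a maximal compact subgroup compatible with $T$, for which the eigenspaces of $\mu$ are orthogonal. We may assume that $v$ has minimal norm in $G_tv$. If $\alpha(t)\notin\Z$, then the root space of $\alpha$ maps $v$ into the orthogonal complement of $N_t$. So $v$ is a critical point of the norm on $Gv$, and $Gv$ is closed by the Kempf-Ness theorem \cite{KN}.

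\begin{corollary}\label{simple}
\begin{enumerate}[$($a$)$]
\item The socle of $\Gamma$ is simple and equals $I_{\dim\ft-1}$.
\item $\Gamma$ is simple if and only if $\overline{G_tv}$ meets $N^T$, for all $t\in\ft$ and $v\in V_t$.
\item Assume that $\mu$ has no integer eigenvalue on $N^T$. Then $\Gamma$ is simple if and only if all $V_t$ lie in the null cone of the $G$-module $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
An ideal $I$ is non-zero exactly when $\dim\Gamma/I<\dim\ft$, which gives (a). We have $\rk v=\dim\ft$ if and only if $\overline{G_tv}$ meets $N^T$, so (b) follows from Theorem~\ref{main}. In the situation of (c), we have $N_t^T=0$. By \eqref{eq7}, the conditions $0\in\overline{G_tv}$ and $0\in\overline{Gv}$ are equivalent.
\end{proof}

A vector has rank zero if and only if it is {\em stable}, that is, has a closed $G_t$-orbit and a finite stabilizer. Write $V_t^{\mathrm{st}}=V_t^{\leq0}$.

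\begin{corollary}\label{finite}
The module $\Gamma$ has a non-zero finite dimensional quotient if and only if $V_t^{\mathrm{st}}\neq\varnothing$, for some $t$. Its largest finite dimensional quotient is
\begin{displaymath}
\Gamma/I_0\ \cong\ \bigoplus_{t\in\ft/W}A^*_{P_t}\big(V_t^{\mathrm{st}}\big).
\end{displaymath}
\end{corollary}

\begin{proof}
The graded ring $A_T^*(V_t^{\mathrm{st}})$ has a finite dimensional localization at its vertex, so it equals this localization. Hence $R/RI_0$ is the direct sum of these rings over all $t\in\ft$. Now take $W$-invariants and use that the stabilizer of $t$ in $W$ is the Weyl group of $P_t$.
\end{proof}

\subsection{Quivers and the adjoint representation}\label{s4.7}

In the setup of Subsection~\ref{s2.4}, call a closed oriented path of positive length {\em resonant} if the following conditions hold:
\begin{itemize}
\item it passes through each vertex $i$ at most $d_i$ times;
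\item the sum of the masses of its arrows belongs to $\Z_{\geq0}$;
\item it is not a power of a single loop of integer mass.
\end{itemize}

\begin{corollary}\label{quiver}
The polynomial module of a quiver is simple if and only if there are no resonant paths.
\end{corollary}

\begin{proof}
Let $\gamma$ be resonant, of length $n$. Lift its vertices to distinct points $a_1,\dots,a_n$. Each arrow of $\gamma$ then determines a basis vector $n_j$; let $v$ be their sum. Choose $t$ so that the first $n-1$ of the corresponding $\ell_j$ vanish at $t$. The last one then equals the total mass, so $v\in V_t$.

Suppose that $\overline{G_tv}$ contains a $T$-fixed vector $v_0$. The trace along any closed path takes the same value on $v$ and $v_0$, and the trace along $\gamma$ is positive on $v$. As $v_0\in N_t^T$, all arrows of $\gamma$ are loops of integer mass. So $\gamma$ contains two different loops $e$ and $e'$. Let $v_e$ be the matrix of $v$ at $e$, let $v_\gamma$ be the product along $\gamma$, and let $\sigma$ be the sum of all matrices of $v$. Then $\sigma$ permutes $a_1,\dots,a_n$ cyclically, so
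\begin{displaymath}
\operatorname{tr}(v_\gamma\sigma^n)>0\qquad\text{and}\qquad v_e\sigma^{n-1}v_{e'}=0.
\end{displaymath}
The matrices of $v_0$ commute. Hence the factors of $v_\gamma\sigma^n$ can be reordered without changing the trace, and we get a contradiction. Thus $\Gamma$ is not simple.

Now assume that there are no resonant paths, and let $v\in V_t$. Draw an edge labelled $e$ from a point $a$ to a point $b$ whenever the corresponding function $x_b-x_a+\mu_e$ takes a value in $\Z_{\geq0}$ at $t$. A suitable cocharacter of $T$ kills, in the limit, all entries of $v$ between different strongly connected components of this graph.

Consider a component with at least two points. Each of its edges lies on a cycle without repeated points. Such a cycle is not resonant, so the label is a loop with mass in $\Z_{\geq0}$. Two different labels $e$, $e'$ would give the resonant path $ee'$. Thus the part of $v$ on the component is a single matrix. The coordinates of $t$ on the component differ by integers, so $G_t$ contains its general linear group. This group degenerates the matrix to a diagonal one. Therefore $\overline{G_tv}$ meets $N^T$, and $\Gamma$ is simple by Corollary~\ref{simple}.
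\end{proof}

Next let $G\neq1$ be semisimple, $N=\mathfrak{g}$, and let $\mu$ be a scalar $c$. Let $m_1,m_2,\dots$ be the degrees of $W$. If $c\in\Z$, then $N_t$ is the Lie algebra of $G_t$, and $\Gamma$ is simple by Corollary~\ref{simple}(b).

Let $c\notin\Z$. If an invariant of degree $m_i$ is non-zero on $V_t$, then summing the $\ell_j(t)$ over one of its monomials gives $cm_i\in\Z_{>0}$. Conversely, take $t=c\rho^\vee$ and consider Kostant's slice $f+\sum_i\C u_i$, where $f$ has $\rho^\vee$-weight $-1$ and $u_i$ has weight $m_i-1$. Then $V_t$ contains $f$ and all $u_i$ with $cm_i\in\Z_{>0}$, and $f+u_i$ is not nilpotent. So $\Gamma$ is reducible exactly when $c\notin\Z$ and $cm_i\in\Z_{>0}$, for some $i$. Up to the sign convention, these are the values from \cite{DJO}.

Further, $N_t$ is the $\zeta$-eigenspace of $\tau=\operatorname{Ad}\exp(2\pi it)$, where $\zeta=\exp(-2\pi ic)$. A stable vector is semisimple by \eqref{eq7}, and $\tau$ has no non-zero fixed vectors in its centralizer. This centralizer is therefore a Cartan subalgebra. So some $w\in W$ without non-zero fixed vectors has a regular $\zeta$-eigenvector. Conversely, if $c>0$, such an eigenvector is conjugate to a point of the slice which lies in $V_{c\rho^\vee}$. On the centralizer of each conjugate in $N_{c\rho^\vee}$, the automorphism $\tau$ acts as $w$, so this point is stable. Thus Corollary~\ref{finite} gives the condition from \cite{VV}: the number $c$ is positive and its denominator is regular elliptic.

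\subsection{Canonical modules}\label{s4.8}

Following \cite[Subsection~3.4]{EMV}, consider the right $U$-module $\Gamma^*$ and its submodule $M_t=\mathbf{ev}_t\cdot U$, where $\mathbf{ev}_t$ is evaluation at $t$. By Proposition~\ref{local}, $M_t$ is spanned by the functionals $f\mapsto\theta_c(f)(t)$. By Lemma~\ref{ideal}, the action of $\Gamma$ on $M_t$ is locally finite, and the characters which occur are exactly the $\mathbf{ev}_{t'}$ with $t'\in\Sigma(t)$.

Up to a scalar, $\mathbf{ev}_{t'}$ is the only eigenvector in $\Gamma^*$ with its character. So a submodule of $M_t$ contains $\mathbf{ev}_{t'}$ as soon as this character occurs in it. In particular, $M_t$ has a unique simple quotient $L_t$, the {\em canonical module}, and the character $\mathbf{ev}_t$ occurs in $L_t$.

\begin{theorem}\label{canonical}
We have $L_t\cong L_{t'}$ if and only if there is $w\in W$ such that $wt'\in t+\Lambda$ and $Y_{wt'}=Y_t$.
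\end{theorem}

\begin{proof}
By the above, $M_{t'}\subset M_t$ if and only if $Wt'$ meets $\Sigma(t)$. If $w$ exists, then $M_t=M_{t'}$, and so $L_t=L_{t'}$. If $L_t\cong L_{t'}$, then each of the two characters occurs in both $M_t$ and $M_{t'}$. Hence $Y_t\subset Y_{wt'}$, for some $w$ with $wt'\in t+\Lambda$, and also $\dim Y_{t'}\leq\dim Y_t$. As both varieties are irreducible, $Y_t=Y_{wt'}$.
\end{proof}

\section{All actions of $U$ on $\Gamma$}\label{s5}

\subsection{Twists}\label{s5.1}

Call an affine function $\ell$ {\em primitive} if $\ell'(\Lambda)=\Z$, and put $\ell^*=-1-\ell$. For each $j$ with $\xi_j\neq0$, write $\xi_j(\Lambda)=k_j\Z$, where $k_j>0$. Let $\cL$ be the multiset of all functions $(\ell_j-i)/k_j$ with $0\leq i<k_j$. It is $W$-invariant and consists of primitive functions. Up to a non-zero scalar,
\begin{equation}\label{eq8}
e_\nu=\prod_{\ell\in\cL}\ \prod_{0\leq k<-\ell'(\nu)}(\ell-k).
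\end{equation}
A pair $(\cK,\kappa)$ will be called {\em admissible} if:
\begin{enumerate}[(i)]
\item $\cK$ is a $W$-invariant submultiset of $\cL$ which contains no pair $\ell$, $\ell^*$;
\item $\kappa:\Lambda\to\C^*$ is a $W$-invariant character;
\item $\kappa(\alpha^\vee)=1$, for each root $\alpha$ such that $(\alpha-1)/2\notin\cL$.
\end{enumerate}
By (ii), we have $\kappa(\alpha^\vee)^{\alpha(\nu)}=1$, for all $\nu$. Hence $\kappa(\alpha^\vee)=\pm1$, and the value $-1$ is possible only if $\alpha(\Lambda)=2\Z$. In particular, (iii) is automatic for quivers.

Write $s!$ for the value of Euler's Gamma function at $s+1$, and set
\begin{equation}\label{eq9}
c_\nu=\kappa(\nu)\prod_{\ell\in\cK}\frac{(\ell+\ell'(\nu))!}{\ell!}\in\Omega.
\end{equation}
Then $c_{\nu+\nu'}=c_\nu\varphi^\nu(c_{\nu'})$ and $w(c_\nu)=c_{w\nu}$. Thus $\varphi^\nu\mapsto c_\nu\varphi^\nu$ is a $W$-equivariant automorphism of $\Omega*\Lambda$, which we call the {\em twist} by $(\cK,\kappa)$. Up to a scalar, $e_\nu c_\nu$ is obtained from \eqref{eq8} by replacing each $\ell\in\cK$ with $\ell^*$. In particular, it is a polynomial.

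\subsection{Classification}\label{s5.2}

\begin{theorem}\label{class}
For each admissible pair, the twist of $U$ preserves $\Gamma$. The resulting $U$-modules are pairwise non-isomorphic, and every $U$-module which is free of rank one over $\Gamma$ is isomorphic to one of them.
\end{theorem}

\begin{proof}
{\bf Step~1.} Consider an action of $U$ on $\Gamma$ which extends the regular action. By Lemma~\ref{diff}(c), each $r_\nu$ acts on $R\otimes_\Gamma\Gamma=R$ as $g_\nu\varphi^\nu$, for some $g_\nu\in R$. By \eqref{eq2}, the functions $c_\nu=g_\nu/e_\nu$ form a $W$-equivariant cocycle with values in $\Omega\setminus\{0\}$. Clearing denominators in Lemma~\ref{diff}(a), we see that $U$ acts via $\varphi^\nu\mapsto c_\nu\varphi^\nu$. All $\Gamma$-linear automorphisms of $\Gamma$ are scalars, so the cocycle is an invariant of the isomorphism class.

{\bf Step~2.} We show that $c$ has the form \eqref{eq9}, for a unique pair satisfying (i) and (ii). The argument is a variant of the proof of the Ore-Sato theorem, cf.\ \cite{LS}.

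Both $e_\nu c_\nu$ and $\varphi^\nu(e_{-\nu})c_\nu^{-1}=\varphi^\nu(g_{-\nu})$ are polynomials. So all zeros and poles of $c_\nu$ lie on hyperplanes $\ell=0$, where $\ell$ is primitive and $\ell'(\nu)\neq0$. For a primitive $\ell$, choose $\nu_1$ with $\ell'(\nu_1)=-1$, and let $m(\ell)\in\Z$ be the order of the pole of $c_{\nu_1}$ along $\ell=0$. If $\ell'(\nu_0)=0$, then $c_{\nu_0}$ has order zero along this hyperplane. Hence the cocycle identity shows that $m(\ell)$ does not depend on $\nu_1$. It also gives $m(\ell^*)=-m(\ell)$. The function $m$ is $W$-invariant. By \eqref{eq8}, $m(\ell)$ is at most the multiplicity of $\ell$ in $\cL$.

Let $\cK$ contain each $\ell$ with multiplicity $\max(m(\ell),0)$. This is the only multiset satisfying (i) whose cocycle has the same function $m$. Let $b$ be the quotient of $c$ by this cocycle. Given $\ell$, each $\nu$ has the form $\nu_0+n\nu_1$ with $\ell'(\nu_0)=0$. The cocycle identity then shows that $b_\nu$ has order zero along $\ell=0$. So all $b_\nu$ are constants, and they form a $W$-invariant character $\kappa$.

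{\bf Step~3.} We show that the twist by $(\cK,1)$ preserves $\Gamma$. Replace $\mu$ by $\mu+\varepsilon$, where $\varepsilon$ is a variable. This deforms $\cL$ orbit by orbit, so $\cK$ deforms to a $W$-invariant submultiset $\cK_\varepsilon$. A class $a$ as in \eqref{eq1} gives operators $a_\varepsilon$. By the proof of Lemma~\ref{diff}(a), their coefficients $b_\nu$ are polynomial in $\varepsilon$. Put $\gamma=\prod_{\ell\in\cK_\varepsilon}\ell!$. The twist of $a_\varepsilon$ sends $f\in\Gamma$ to
\begin{displaymath}
\psi(x,\varepsilon)=\gamma^{-1}a_\varepsilon(\gamma f).
\end{displaymath}
Since each $e_\nu c_\nu$ is a polynomial, $\psi$ is a $W$-invariant rational function whose poles can only lie on hyperplanes $\alpha(x)=k$.

Fix $(t,\varepsilon)$ such that no element of $\cK_\varepsilon$ is integral at $t$. Then $\gamma$ is holomorphic and non-zero near $W(t+\Lambda)$. Being $W$-invariant, $\gamma f$ can be approximated to any order, at finitely many of these points, by elements of $\Gamma$. As $a_\varepsilon$ preserves $\Gamma$, Krull's theorem shows that $\psi(-,\varepsilon)$ is regular at $t$. This applies to a very general point $(t,\varepsilon)$ of each hyperplane $\alpha(x)=k$. So $\psi$ is a polynomial, and we may put $\varepsilon=0$.

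{\bf Step~4.} Let $(\cK,\kappa)$ satisfy (i) and (ii). It remains to show that its twist preserves $\Gamma$ if and only if (iii) holds. Again, only poles along $\alpha=k$ can occur. Let $t$ be a very general point of this hyperplane. Then $G_t$ has roots $\pm\alpha$, and all weights of $N_t$ are proportional to $\alpha$. We have to decide whether the twist of $R_tU$ maps $\Gamma$ to $R_t$. By Step~3, this is true whenever the rescaling $\varphi^\nu\mapsto\kappa(\nu)\varphi^\nu$ preserves $R_tU$.

We use Proposition~\ref{local}. For $t'=t+\nu$, the operators $\theta_c$ involve only $\varphi^\nu$ and $\varphi^{\bar\nu}$, where $\bar\nu=\nu-\alpha(t')\alpha^\vee$. If $\kappa(\nu)=\kappa(\bar\nu)$, the rescaling preserves their span. So assume that $\kappa(\alpha^\vee)=-1$, that $\alpha=2\eta$ with $\eta$ primitive, and that $k$ and $\alpha(t')$ are odd. The elements of $\cL$ which are integral at $t$ come in pairs $\pm\eta+s$, where $s$ runs through a multiset of elements of $\frac12+\Z$.

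Suppose first that $s=-\frac12$ does not occur. Take $k=1$ and $t'=t$. By \eqref{eq8}, we have $V_t=V_{t-\alpha^\vee}$. This space is stable under two opposite Borel subgroups, hence under $G_t$. So $Z_{t,t}=\mathbb{P}^1\times V_t$, and its fundamental class gives the operator $\pm(\alpha-1)^{-1}(1-\varphi^{-\alpha^\vee})$. The twist of this operator maps $1$ to $R_t$ only if $c_{-\alpha^\vee}(t)=1$. By Step~3, this equality holds for $(\cK,1)$. It therefore fails for $(\cK,\kappa)$, and (iii) is necessary.

Suppose now that $s=-\frac12$ occurs. Changing the sign of $\alpha$ and swapping $\nu$ with $\bar\nu$ if needed, we may assume that $a=\eta(t)$ and $a'=\eta(t')$ are positive. Let $d$ and $\bar d$ be the codimensions in $V_t$ of $V_t\cap V_{t+\nu}$ and $V_t\cap V_{t+\bar\nu}$. They are the orders of vanishing of $e_\nu$ and $e_{\bar\nu}$ at $t$, so \eqref{eq8} gives
\begin{displaymath}
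d=\#\{s:a\leq s<a'\ \text{ or }\ -a\leq s<-a'\},\qquad \bar d=\#\{s:-a\leq s<a'\}.
\end{displaymath}
Each $s$ counted by $d$ is counted by $\bar d$, while $s=-\frac12$ is counted only by $\bar d$. Thus $\bar d>d$.

The variety $Z_{t,t'}$ consists of two cells, lying over the two $P_t$-orbits in $\mathbb{P}^1$. Their dimensions are $\dim V_t-d$ and $\dim V_t-\bar d+1$. The connected kernel of $\alpha$ acts trivially on $Z_{t,t'}$. Hence, with $\delta=\alpha-k$, the closures of the cells give operators
\begin{displaymath}
\beta_0\,\delta^{d}\varphi^\nu\qquad\text{and}\qquad\delta^{\bar d-1}(\beta_1\varphi^\nu+\beta_2\varphi^{\bar\nu}),
\end{displaymath}
where the $\beta_i$ are constants and $\beta_0\beta_2\neq0$. As $\bar d-1\geq d$, their span is generated by $\delta^d\varphi^\nu$ and $\delta^{\bar d-1}\varphi^{\bar\nu}$. It is preserved by the rescaling, so (iii) is sufficient.
\end{proof}

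\subsection{Back to quivers and OGZ algebras}\label{s5.3}

For a quiver, all non-constant $\ell_j$ are primitive, and those attached to one arrow form one $W$-orbit. So $\cK$ corresponds to a set of arrows. Reverse these arrows and replace their masses $\mu_e$ by $-1-\mu_e$. The twist sends each generator \eqref{eq3} to a non-zero multiple of the corresponding generator for the new quiver. Hence each module from Theorem~\ref{class} is the polynomial module of a reoriented quiver, pulled back along an isomorphism of algebras. All results of Section~\ref{s4} apply to it.

\begin{corollary}\label{ogz}
Let $U_\lambda$ be an OGZ algebra with $k\geq2$ rows.
\begin{enumerate}[$($a$)$]
\item The actions of $U_\lambda$ on $\Gamma_\lambda$ which extend the regular action are in bijection with pairs consisting of $B\subset\{1,\dots,k-1\}$ and $\kappa\in(\C^*)^{k-1}$. An element $u$ acts as $\gamma^{-1}u\gamma$, where
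\begin{displaymath}
\gamma=\prod_{i=1}^{k-1}\kappa_i^{\,x_{(i,1)}+\dots+x_{(i,\lambda_i)}}\ \prod_{i\in B}\ \prod_{s,s'}\big(x_{(i+1,s')}-x_{(i,s)}\big)!\,.
\end{displaymath}
\item The actions of $U_\lambda$ on $\Gamma_\lambda/\mathbf{m}_\chi\Gamma_\lambda$ which extend the natural action of $\Gamma_\lambda$ are in bijection with triples consisting of $B\subset\{1,\dots,k-2\}$, $\kappa\in(\C^*)^{k-1}$ and a decomposition of multisets $\chi=\chi^+\sqcup\chi^-$. All these modules have finite length. Such a module is simple if and only if $a-b\notin\Z_{>0}$, for all $a\in\chi^+$ and $b\in\chi^-$.
\item With the action from \cite{EMV}, the module $\Gamma_\lambda/\mathbf{m}\Gamma_\lambda$ is simple for every maximal ideal $\mathbf{m}$ of the center of $U_\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), adjoin the variables $\chi_s$ to $R$ and enlarge $W$ by $S_{\lambda_k}$. By Subsection~\ref{s2.4}, all $r_\nu$ lie in $RU_\lambda$. So Lemma~\ref{diff} and Steps~1 and~2 above apply without change. Now $\cL$ consists of $k-1$ orbits, one for each pair of adjacent rows. Hence every action is on our list, and the listed actions are distinct. Conversely, the twists of $E_i$ and $F_i$ have the form \eqref{eq3}, with other polynomials in place of $e_\nu$. Applied to an element of $\Gamma_\lambda$, they give invariant rational functions with at most simple poles along reflection hyperplanes. Such functions are polynomials.

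The parametrization in (b) is Theorem~\ref{class}, where $\chi^-$ records the reversed arrows at $\infty$. Finite length is Theorem~\ref{length}. In the reoriented quiver, a closed path which visits $\infty$ at most once has the form $k-1\to\infty\to k-1$. Its mass is $a-b-1$, with $a\in\chi^+$ and $b\in\chi^-$. So the criterion follows from Corollary~\ref{quiver}. Claim (c) is the case of the trivial twist.
\end{proof}

\end{document}
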